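\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\TIMEk}{\mathrm{TIME}(2^{n^k})}
\newcommand{\ptwo}{\mathrm{p}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}

\title{Inseparable Disjoint NP Pairs from Complementary Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of a theorem of Fortnow, Lutz, and
Mayordomo: unless NP has measure 0 in EXP, there is for each $k$ a disjoint NP
pair with no separator in $\TIMEk$. We use a new pair, built from $n$ bits of
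an NP language at each length $n$. A separator must distinguish these $n$ bits
from their bitwise complement, and this lets a gambler double its capital at
every length. The proof needs nothing from resource-bounded measure except its
definition.
\end{abstract}

\section{Introduction}

Many computational tasks require a correct answer on only some of their inputs.
The \textsl{promise problems} of Even, Selman, and Yacobi \cite{ESY84} model
such a task by two disjoint languages, a set $A$ of inputs to be accepted and a
set $B$ of inputs to be rejected. To carry out the task is to decide some
\textsl{separator} of $(A,B)$, meaning a language that includes $A$ and is
disjoint from $B$. The pair is \textsl{$\mathcal C$-inseparable} when no
language in the class $\mathcal C$ is a separator.

When both languages belong to NP, one speaks of a \textsl{disjoint NP pair}.
Grollmann and Selman \cite{GS88} related the hardness of these pairs to the
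security of public key cryptosystems, and Razborov \cite{Raz94} related it to
propositional proof systems. P-inseparable disjoint NP pairs are believed to
exist, but Homer and Selman \cite{HS92} showed that no relativizing argument
derives their existence from $\mathrm P\ne\NP$. It is therefore natural to ask
which stronger hypotheses suffice.

One candidate, from Lutz's resource-bounded measure \cite{Lut92,Lut97}, is the
hypothesis $\mu(\NP\mid\EXP)\ne0$. It asserts that no single betting strategy
running in quasipolynomial time wins unbounded amounts on every language in NP.
Fortnow, Lutz, and Mayordomo \cite{FLM10} proved that this hypothesis yields a
$\TIMEk$-inseparable disjoint NP pair for every positive integer $k$. Our
purpose is to give a simpler proof of their theorem, with the same hypothesis
and the same conclusion.

The argument of \cite{FLM10}, which is the only earlier one that we know,
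begins by invoking results of \cite{ATZ97,JL95} to obtain a random language $R$
in NP. It assigns to each input $x$ two private intervals of $|x|$ strings, and
it places $x$ in $A$ or $B$ if the first or second interval, respectively, lies
inside $R$. On each $x$, a separator then rules out an event of probability
only $2^{-|x|}$. These small advantages must be accumulated over exponentially
many inputs of each length. Meanwhile the probabilities $2^{-2|x|}$ that $x$
lands in both languages must have a finite sum. The intervals are sized so that
one series diverges and the other converges.

In our pair, all inputs of length $n$ share the same $n$ bits of $R$. The two
languages overlap at length $n$ only if all of these bits are 1, and a
separator confines the bits to half of their possible values. There is thus one
bet per length for each of the two properties that we need, and each bet is
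analyzed by counting a set. No balancing of series is required, and neither is
the existence of random languages in NP.

We retain from \cite{FLM10} the idea of defining both languages by conjunctions
of memberships in $R$ and then discarding a finite overlap. Weighted sums of
betting strategies are standard \cite{Lut92}, and a bet that the first $n$ bits
at length $n$ are constant appears, for example, in work of Hitchcock and
Sekoni \cite{HS18}. Our one counting step, that a family containing no two
complementary sets has at most half of all sets, is familiar from the study of
intersecting families \cite{EKR61}. The contribution here is the pair itself
and the way in which a separator is used.

\section{Preliminaries}

Strings are binary and are indexed from 0. The empty string is $\lambda$, the
prefix relation is $\sqsubseteq$, and logarithms have base 2. The bitwise
complement of a string $y$ is $\overline y$. For strings of equal length,
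$y\le z$ means that $y[i]\le z[i]$ for every $i$. With $s_0,s_1,\ldots$ listing
all strings by length and then lexicographically, we regard a language $R$ as
the infinite sequence whose bit in position $i$ is 1 exactly when $s_i\in R$.
The class $\TIMEk$ consists of the languages decidable in $O(2^{n^k})$ steps.

A function $d:\bits^*\to[0,\infty)$ is a \textsl{martingale} if
$d(w0)+d(w1)=2d(w)$ for every $w$. It \textsl{succeeds} on $R$ if it is
unbounded on the prefixes of $R$. It is \textsl{$\ptwo$-computable} if $d(w)$
is rational and can be computed in time $2^{(\log|w|)^{O(1)}}$.

\begin{definition}[\cite{Lut92}]
A class $X$ of languages has \textsl{measure 0 in} EXP, written
$\mu(X\mid\EXP)=0$, if some $\ptwo$-computable martingale succeeds on every
language in $X\cap\EXP$.
\end{definition}

For $n\ge1$, \textsl{block $n$} consists of the positions
$2^n-1,\ldots,2^n+n-2$, which belong to the first $n$ strings of length $n$.
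Different blocks are disjoint. For a string or sequence $w$, let $w^{(n)}$ be
the string formed by those bits of $w$ that lie in block $n$. When a language
$R$ is under discussion, we abbreviate $R^{(n)}\in\bits^n$ to $r_n$.

For nonempty $T\subseteq\bits^n$, the strategy that stakes one dollar, evenly
divided, on the outcomes in $T$ for block $n$ is
\[
  b_T(w)=2^{|w^{(n)}|}\cdot
  \frac{|\{y\in T : w^{(n)}\sqsubseteq y\}|}{|T|}.
\]
We let $b_\emptyset$ be the constant function 1.

\begin{observation}\label{obs:bets}
Let $T\subseteq\bits^n$.
\begin{enumerate}
\item If $|w|<2^n$, then $b_T(w)=1$. If $w^{(n)}\in T$, then $b_T(w)=2^n/|T|$.
\item The function $b_T$ is a martingale, and so is any product of such
functions with at most one factor for each block.
\end{enumerate}
\end{observation}

\begin{proof}
Part 1 follows from the formula, since $|w|<2^n$ implies $w^{(n)}=\lambda$. For
part 2, we may assume $T\ne\emptyset$. If position $|w|$ lies outside block
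$n$, appending a bit to $w$ leaves $b_T$ unchanged. If it lies inside, the
power of 2 doubles, and each $y$ counted for $w$ is counted for exactly one of
$w0$ and $w1$. In a product, only finitely many factors differ from 1 at any
given string, and appending a bit to $w$ can affect only the factor whose block
contains position $|w|$.
\end{proof}

\section{Complementary Strings and the Measure of NP}

In this section we build the pair and prove the theorem, beginning with an
informal account of why the construction works.

Let $R\in\NP$. An NP machine can certify the 1s of $r_n$, so it can certify
that a given string $y$ satisfies $y\le r_n$. Put $y$ in $A$ when $y\le r_n$,
and in $B$ when $\overline y\le r_n$. Every position holds a 1 in either $y$ or
$\overline y$, so the two languages meet at length $n$ only if $r_n=1^n$. If
this happens infinitely often, a gambler gets rich by betting on it.

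Otherwise we discard finitely many lengths and have a disjoint NP pair.
Consider what a separator does on the input $r_n$ itself. It must accept $r_n$,
and it must reject $\overline{r_n}$. The gambler does not know $r_n$, but has
time to run a fast separator on all strings of length $n$. At most half of them
are accepted while their complements are rejected. Betting on these candidates
at least doubles the gambler's capital.

The formal proof follows this account step by step.

\begin{construction}
For a language $R$ and $m\in\Z^+$, let
\[
  A_m(R)=\{y : |y|\ge m \text{ and } y\le r_{|y|}\},\qquad
  B_m(R)=\{y : \overline y\in A_m(R)\}.
\]
\end{construction}

\begin{lemma}\label{lem:pair}
If $R\in\NP$ and $r_n\ne1^n$ for all $n\ge m$, then $(A_m(R),B_m(R))$ is a
disjoint NP pair. Each of its separators $S$ satisfies $r_n\in S$ and
$\overline{r_n}\notin S$ for all $n\ge m$.
\end{lemma}

\begin{proof}
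A string $y$ of length $n\ge m$ is in $A_m(R)$ if and only if
$s_{2^n-1+i}\in R$ for each $i$ with $y[i]=1$. Guessing witnesses for these at
most $n$ strings of length $n$ shows that $A_m(R)\in\NP$, and hence that
$B_m(R)\in\NP$. A common element $y$ of length $n\ge m$ would satisfy
$y\le r_n$ and $\overline y\le r_n$, forcing $r_n=1^n$. The last assertion
holds because $r_n\in A_m(R)$ and $\overline{r_n}\in B_m(R)$.
\end{proof}

\begin{lemma}\label{lem:gambler}
For each $k\in\Z^+$, there is a $\ptwo$-computable martingale $d$ that succeeds
on every language $R$ satisfying either of the following conditions.
\begin{enumerate}
\item[(a)] $r_n=1^n$ for infinitely many $n$.
\item[(b)] For some $S\in\TIMEk$, we have $r_n\in S$ and
$\overline{r_n}\notin S$ for all sufficiently large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_1,M_2,\ldots$ be a standard enumeration of the deterministic Turing
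machines in which each machine appears infinitely often. For $n\ge e\ge1$, let
\[
  T(e,n)=\{y\in\bits^n : M_e \text{ accepts } y \text{ and rejects }
  \overline y, \text{ each within } 2^{n^{k+1}} \text{ steps}\}.
\]
This set never contains both $y$ and $\overline y$, so $|T(e,n)|\le2^{n-1}$.
Define
\[
  d=\sum_{e=1}^{\infty}2^{-e}
  \Bigl(b_{\{1^e\}}+\prod_{n=e}^{\infty}b_{T(e,n)}\Bigr).
\]

Given $w$, let $L=\lfloor\log|w|\rfloor$, with $L=0$ if $w=\lambda$. By
Observation~\ref{obs:bets}, every bet on a block $n>L$ has value 1 at $w$, so
\begin{equation}\label{eq:finite}
  d(w)=2^{1-L}+\sum_{e=1}^{L}2^{-e}
  \Bigl(b_{\{1^e\}}(w)+\prod_{n=e}^{L}b_{T(e,n)}(w)\Bigr).
\end{equation}
Thus $d$ is finite, and as a sum of martingales it is a martingale. The at most
$L^2$ sets $T(e,n)$ in \eqref{eq:finite} can be listed by direct simulation in
time $2^{O(L^{k+1})}$. What remains is counting within these lists and
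$O(L^2)$ arithmetic operations on rationals with $L^{O(1)}$ bits. Hence $d$ is
$\ptwo$-computable.

Suppose that (a) holds. Each $e$ with $r_e=1^e$ contributes
$2^{-e}b_{\{1^e\}}(w)=1$ to $d(w)$ for all sufficiently long $w\sqsubseteq R$.
There are infinitely many such $e$, so $d$ succeeds on $R$.

Suppose that (b) holds, and fix a machine deciding $S$ in $O(2^{n^k})$ steps.
For all large $n$, it accepts $r_n$ and rejects $\overline{r_n}$ within
$2^{n^{k+1}}$ steps. This machine has arbitrarily large indices, so there is an
$e$ such that $r_n\in T(e,n)$ for all $n\ge e$. For $N\ge e$, let $w$ be the
prefix of $R$ that ends with block $N$. By Observation~\ref{obs:bets},
\[
  d(w)\ \ge\ 2^{-e}\prod_{n=e}^{N}\frac{2^n}{|T(e,n)|}
  \ \ge\ 2^{-e}\cdot2^{N-e+1}.
\]
This is unbounded in $N$, so $d$ succeeds on $R$.
\end{proof}

The theorem of Fortnow, Lutz, and Mayordomo is now immediate.

\begin{theorem}[main theorem of \cite{FLM10}]
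If $\mu(\NP\mid\EXP)\ne0$, then a $\TIMEk$-inseparable disjoint NP pair exists
for each $k\in\Z^+$. In particular, a P-inseparable disjoint NP pair exists.
\end{theorem}

\begin{proof}
Fix $k$, and take $d$ from Lemma~\ref{lem:gambler}. By hypothesis, there is a
language $R\in\NP$ on which $d$ does not succeed, so both (a) and (b) fail for
$R$. Since (a) fails, there is an $m\in\Z^+$ such that $r_n\ne1^n$ for all
$n\ge m$. By Lemma~\ref{lem:pair}, $(A_m(R),B_m(R))$ is a disjoint NP pair, and
any separator of it in $\TIMEk$ would witness (b). Hence it has no such
separator.
\end{proof}

\end{document}
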